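# No-substitution k-means in adversarial order: a (2+ε)-approximation with O(OC_k · log n) centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee and Moshkovitz gave a randomized $O(k^3)$-approximation for no-substitution $k$-means in adversarial order. It takes $O(m\,k\log k\log n)$ centers, where $m=\mathrm{OC}_k(X)$ is their Online Center measure. We remove every factor of $k$ from both bounds. With $O(m\log n)$ centers we obtain a constant approximation deterministically, and a $(2+\varepsilon)$-approximation with randomization. The factor 2 is best possible. The number of centers is optimal up to a constant factor for every $k\ge2$ and $2k\le m\le n^{0.99}$. In random order, $O(m\log k)$ centers suffice, even when $n$ is unknown.

## 1. Introduction

### Setting

Fix $k\ge2$. Points $x_1,\dots,x_n$ of a metric space arrive one at a time, and $n$ is unknown. The algorithm may take $x_t$ as a center only when it arrives, and may never remove a center.

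Write $X_t=\{x_1,\dots,x_t\}$ and $X=X_n$, and let $S_t\subseteq X_t$ be the set of centers at time $t$. Points are counted with multiplicity. Put
$$\mathrm{cost}(Y,S)=\sum_{y\in Y}d(y,S)^2,\qquad \mathrm{OPT}_k(Y)=\inf_{|Z|\le k}\mathrm{cost}(Y,Z),$$
where $Z$ ranges over subsets of the ambient space. As in [BM21], an algorithm is an *$\alpha$-approximation* if, on every stream, $\mathrm{cost}(X,S_n)\le\alpha\,\mathrm{OPT}_k(X)$ with probability at least $0.9$.

Let $\mathrm{diam}_{k-1}(Y)$ be the least $r$ such that $Y$ can be partitioned into at most $k-1$ sets of diameter at most $r$. Call $y_1,y_2,\dots$ an *OC-sequence* if for every $i\ge2$,
$$d(y_i,\{y_1,\dots,y_{i-1}\})>2\,\mathrm{diam}_{k-1}(\{y_1,\dots,y_{i-1}\}).$$
The Online Center measure $m=\mathrm{OC}_k(X)$ is the length of the longest OC-sequence of points of $X$, taken in any order.

Logarithms are base 2, and $B(y,r)$ denotes a closed ball.

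### Previous results

**Adversarial order.** Given an offline $\alpha$-approximation, the algorithm of Bhattacharjee and Moshkovitz [BM21] is a $1358\alpha k^3$-approximation. It takes at most $160\,m\,k\log k\,(\log n+1)$ centers in expectation. They also show that every dataset has an order that forces any $\alpha$-approximation to take $\Omega(m/(k\log(n\alpha)))$ centers. They ask three questions:

1. Is a constant approximation possible?
2. Can the gap between the two bounds on the number of centers be closed?
3. In random order, can the number of centers depend on $m$ but not on $n$?

An early version of arXiv:2102.09101, by Bhattacharjee and Imola, announced a randomized, low-memory, constant-factor approximation. Its number of centers matches the lower-bound parameter of [BM21] up to factors depending on $k$ and $\log n$. (We quote that version from memory.) The published version [BIMD23] treats a model in which centers may be deleted, and notes implications for the no-substitution setting. We therefore do not claim that a randomized constant factor is new in itself.

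**Bounded aspect ratio.** For polynomially bounded aspect ratio, $O(k\log^2n)$ centers give a randomized $O(\log n)$-approximation [LSS16], and even a constant approximation [BR20].

**Random order.** For constant $k$ and unknown $n$, $\Theta(\log n)$ centers are necessary and sufficient in the worst case [Mos21]. If $n$ is known in advance, $O(k\log^2k)$ centers give a constant approximation [HMS21].

### New results

All implied constants are absolute. None of our algorithms knows $n$ or $m$. All run in polynomial time (expected, when randomized).

**Theorem 1 (deterministic).** In any metric space there is a deterministic algorithm that takes at most $3200\,m\log(2n)$ centers and satisfies
$$\mathrm{cost}(X_t,S_t)\le C_0\,\mathrm{OPT}_k(X_t)\quad\text{for all }t,$$
where $C_0$ is an absolute constant.

**Theorem 2 (main theorem).** Let $0<\varepsilon\le1$ and $0<\beta\le1/2$. In Euclidean space there is a randomized algorithm such that, for every stream and every $t$, with probability at least $1-\beta$,
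$$\mathrm{cost}(X_t,S_t)\le(2+\varepsilon)\,\mathrm{OPT}_k(X_t).$$
Its expected number of centers is
$$O\!\left(\varepsilon^{-3}\log\tfrac1{\varepsilon\beta}\cdot m\log(2n)\right).$$
A variant has the same cost guarantee and takes $O(\varepsilon^{-3}\log\frac k\beta\cdot m\log\frac{2n}m)$ centers in expectation.

**Theorem 3 (optimality).**

(a) Let $\alpha\ge1$, and let $m,n$ be integers with $2k\le m\le n$. There is a Euclidean stream of at most $n$ distinct points with $\mathrm{OC}_k\le m$ on which every $\alpha$-approximation takes, in expectation, at least
$$\frac{m\log(2n/m)}{27\log(\lceil2\alpha\rceil+2)}$$
centers.

(b) For $\alpha<2$ and $n>k$, there is a Euclidean set of $n$ points with $\mathrm{OC}_k=k$ on which cost at most $\alpha\,\mathrm{OPT}_k$ requires at least $(1-\alpha/2)n$ centers.

**Theorem 4 (random order).** Let $0<\varepsilon\le 1$, and let a Euclidean dataset arrive in uniformly random order. There is an algorithm that always takes $O(\varepsilon^{-3}m\log k)$ centers and has cost at most $(2+\varepsilon)\mathrm{OPT}_k(X)$ with probability at least $0.9$.

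Fix any $\alpha>2$. By Theorems 2 and 3, the worst-case number of centers is $\Theta(m\log n)$ for $2k\le m\le n^{0.99}$, uniformly in $k$. For constant $k$ it is $\Theta(m\log(2n/m))$ throughout $2k\le m\le n$. This answers Question 1 with the optimal constant, and Question 2 in the worst case over datasets with given $m$ and $n$. Theorem 4 answers Question 3.

Theorem 1 also recovers the $O(k\log^2 n)$ bound for bounded aspect ratio, deterministically. Indeed, among any $k$ consecutive terms of an OC-sequence, two share a part, so $\mathrm{diam}_{k-1}$ at least doubles every $k$ terms. Hence $m\le k(\log\Delta+2)$ when the aspect ratio is $\Delta$.

**Limitations.** We do not claim optimality on each individual dataset. When $m=n^{1-o(1)}$ and $k$ grows, a gap of at most $O(\log k)$ remains. The deterministic algorithm stores the stream, and its unoptimized constant $C_0<4\cdot10^9$ is large. Only $\log C_0$ enters Theorem 2, and only in the number of centers.

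## 2. Covers with spare centers

The following notion trades $j$ centers for a number of outliers proportional to $j$.

**Definition.** For $1\le j\le k$, a *$(j,r,w)$-cover* of $Y$ is a partition of $Y$ into

- $k-j$ possibly empty *parts*, each of diameter at most $r$, and
- an *exceptional set* $E$ with $|E|\le jw$.

A cover restricts to any subset of $Y$. It remains valid if $r$ or $w$ is increased.

The first lemma gives the $i$-th smallest cluster a cover with $i$ spare centers. The sum of the resulting errors contains no factor of $k$.

**Lemma 5.** Let $Y=C_1\sqcup\dots\sqcup C_k$, with sizes $n_1\le\dots\le n_k$ and arbitrary centers $c_1,\dots,c_k$. Let $F=\sum_i\sum_{x\in C_i}d(x,c_i)^2$, and let $a\ge1$ be an integer. There are numbers $R_i\ge 0$ with
$$\sum_i n_iR_i^2\le 4F/a$$
such that, for each $i$, the set $Y$ has an $(i,R_i,(a+1)n_i)$-cover whose exceptional set $E_i$ contains $C_i$.

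*Proof.* List the distances of the points to their own centers as $u_1\ge u_2\ge\cdots$, padded with zeros. Put $N_0=0$ and $N_i=n_1+\dots+n_i\le in_i$.

Let $E_i$ consist of $C_1\cup\dots\cup C_i$ and the points in the first $aN_i$ positions of the list. Then $|E_i|\le(a+1)in_i$. The $k-i$ sets $C_l\setminus E_i$ with $l>i$ have diameter at most $R_i:=2u_{aN_i+1}$. Finally,
$$a n_iR_i^2\le4\sum_{aN_{i-1}<q\le aN_i}u_q^2 .$$
Summing over $i$ proves the lemma. ∎

## 3. The deterministic algorithm and its cost

We use the following result of Charikar, Khuller, Mount and Narasimhan [CKMN01]. Given a finite metric space and integers $p,q$, one can find in deterministic polynomial time $p$ balls, centered at input points, that cover all but at most $q$ points. Their radius is at most 3 times the least possible radius for such balls.

This gives a procedure $\mathrm{Test}(Y,j,r,w)$ with two properties:

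- If $Y$ has a $(j,r,w)$-cover, it accepts.
- If it accepts, $Y$ has a $(j,6r,w)$-cover.

To implement it, accept if $|Y|\le jw$. Otherwise reject if $j=k$. In the remaining case, run the cited algorithm with $p=k-j$ and $q=jw$, and accept if the radius is at most $3r$.

**Algorithm D.** Let $\delta=1/7200$ and $\Phi_t=\max_{s\le t}\mathrm{cost}(X_s,S_s)$. Take $x_1$.

For $t\ge2$, let $D_t=d(x_t,S_{t-1})$, and skip $x_t$ if $D_t=0$. Otherwise let $w_t$ be the largest power of two not exceeding $|X_t\cap B(x_t,\delta D_t)|$. Take $x_t$ exactly when at least one of these rules applies:

- **(A)** $\mathrm{Test}(X_t,j,\delta D_t,8w_t)$ accepts for some $2\le j\le k$.
- **(B)** $\mathrm{Test}(X_t,1,\delta D_t,8w_t)$ accepts, and $25\,w_tD_t^2\ge\Phi_{t-1}$.

Opening a center once enough poorly served points accumulate nearby is an idea from deterministic online facility location [Fot08]. Here "enough" is decided by the existence of a cover. Rule (A) handles every cluster except the smallest, and rule (B) handles the smallest.

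**Lemma 6.** For every $T$, we have $\Phi_T\le C_0\,\mathrm{OPT}_k(X_T)$ with $C_0=18+72\delta^{-2}$.

*Proof.* Fix any $k$ centers and the induced clustering of $X_T$, of cost $F$. Apply Lemma 5 with $a=1$.

For a nonempty cluster $C_i$, let $\sigma_i^2$ be the average of $d(x,c_i)^2$ over $C_i$. The set $G=\{x\in C_i:d(x,c_i)^2\le2\sigma_i^2\}$ has at least $n_i/2$ points and diameter at most $\sqrt8\,\sigma_i$. Let $x_t$ be the last point of $G$ to arrive, and put $e_i=d(x_t,S_T)$. We claim
$$n_ie_i^2\le\delta^{-2}n_i(8\sigma_i^2+R_i^2)+\tfrac4{25}\Phi_T\cdot\mathbf 1[i=1].\tag{1}$$

This is clear unless $\delta e_i>\max(\sqrt8\,\sigma_i,R_i)$. In that case $x_t$ was not taken, and $D_t\ge e_i>0$. Then $G\subseteq X_t\cap B(x_t,\delta D_t)$, so $w_t\ge n_i/4$. The cover from Lemma 5 therefore restricts to an $(i,\delta D_t,8w_t)$-cover of $X_t$.

Since (A) did not apply, $i=1$. Since (B) did not apply, $n_1e_1^2\le4w_tD_t^2\le\frac4{25}\Phi_T$. This proves (1).

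Every $x\in C_i$ satisfies $d(x,S_T)^2\le3\big(d(x,c_i)^2+2\sigma_i^2+e_i^2\big)$. Summing over all points, and using (1) and $\sum_i n_iR_i^2\le4F$, gives
$$\mathrm{cost}(X_T,S_T)\le(9+36\delta^{-2})F+\tfrac12\Phi_T .$$
We may replace $F$ by its infimum $\mathrm{OPT}_k(X_T)$. The resulting inequality holds at every time, and its right side is nondecreasing in $T$. So the right side also bounds $\Phi_T$, and rearranging proves the lemma. ∎

## 4. The number of centers taken by Algorithm D

We bound the number of centers by extracting OC-sequences from them. These sequences are ordered by distance scale rather than by arrival time. All randomness in this section belongs to the analysis.

Let $L=\lfloor\log n\rfloor+1$ be the number of powers of two in $[1,n]$.

Let $y\in X$, $r>0$, and let $w\ge1$ be an integer. Call $(y,r)$ *$w$-certified* if some prefix $X_\tau$ satisfies both of the following:

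- $|X_\tau\cap B(y,r)|\ge w$;
- $X_\tau$ has a $(j,r,8w)$-cover for some $j\ge1$.

Call it *strongly* $w$-certified if this holds with $j\ge2$. If $x_t$ is taken by either rule, then $(x_t,6\delta D_t)$ is $w_t$-certified. Under rule (A) it is strongly so.

### 4.1 Separated balls

The next lemma plays the role of the independent-set argument in [BM21].

**Lemma 7.** Fix $w$. Suppose the pairs $(y_1,r_1),\dots,(y_N,r_N)$ are $w$-certified and $d(y_i,y_l)>6\max(r_i,r_l)$ for all $i\ne l$. Then $N\le32m$.

*Proof.* Assume $r_1\le\dots\le r_N$. Choose a set $G_i$ of $w$ points in $B(y_i,r_i)$ from the prefix that certifies pair $i$. The sets $G_i$ are disjoint.

For each $i$, take the longest of the prefixes certifying pairs $1,\dots,i$. It contains $G_1,\dots,G_i$ and has a $(j_i,r_i,8w)$-cover for some $j_i\ge 1$. Call $l<i$ *bad for $i$* if $G_l$ lies in the exceptional set of this cover. At most $8j_i$ indices are bad for $i$. For every other $l<i$, the point $y_l$ is within $r_i$ of one of the $k-j_i$ parts.

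Keep each index independently with probability $1/16$. Call $i$ *successful* if it is kept and fewer than $j_i$ of the indices bad for $i$ are kept. By Markov's inequality, this has probability at least $1/32$.

For successful $i$, the points $y_l$ with $l<i$ successful are covered by $k-j_i$ sets of diameter at most $3r_i$ and at most $j_i-1$ singletons. Their distance from $y_i$ exceeds $6r_i$. So the successful points always form an OC-sequence. Taking expectations gives $N/32\le m$. ∎

### 4.2 Rule (B) applies at most $32mL$ times

Fix $w$, and consider the times $t$ at which (B) applies with $w_t=w$. Any two such times $s<t$ satisfy $d(x_s,x_t)\ge D_t$.

Suppose $w\ge2$. At least $w-1\ge w/2$ points of $X_{s-1}$ lie in $B(x_s,\delta D_s)$. Each is at distance at least $(1-\delta)D_s$ from $S_{s-1}$. Hence
$$\tfrac w2(1-\delta)^2D_s^2\le\Phi_{s-1}\le\Phi_{t-1}\le25wD_t^2,$$
so $D_s\le8D_t$. Therefore $d(x_s,x_t)>36\delta\max(D_s,D_t)$, and Lemma 7 applies to the pairs $(x_t,6\delta D_t)$.

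Suppose $w=1$. Put $r_s=6\delta\min_{t\ge s}D_t$, where the minimum is over the times under consideration. The prefix at the minimizing time contains $x_s$, so $(x_s,r_s)$ is 1-certified. For $s<t$ we have $r_s\le r_t$ and $d(x_s,x_t)\ge D_t>6r_t$. Lemma 7 applies again.

Thus each of the $L$ values of $w$ accounts for at most $32m$ times.

### 4.3 Rule (A) applies at most $3136\,mL$ times

Here the same points can trigger many centers at different scales, so Lemma 7 alone is not enough.

For a time $t$ at which (A) applies, define its *scale* $\rho_t\in2^{\mathbb Z}$ by $\rho_t\le D_t<2\rho_t$. Split these times into 14 classes according to $\log\rho_t \bmod 14$. Fix one class and call its members *items*. We show that there are at most $224mL$ items.

Put $\eta=72\delta=0.01$ and $\theta=8\eta$. Distinct scales in the class differ by a factor greater than $10^4$. The items have three properties:

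- **(P1)** Distinct items $s,t$ of the same scale $\rho$ satisfy $d(x_s,x_t)\ge\rho$.
- **(P2)** The pair $(x_t,\eta\rho_t/6)$ is strongly $w_t$-certified.
- **(P3)** Some $p_t\in X$ satisfies $\rho_t\le d(x_t,p_t)<2\rho_t$, namely the nearest earlier center.

**Step 1: fresh items.** Call an item $t$ *fresh* if no item $s$ has $\rho_s<\rho_t$ and $d(x_s,x_t)\le\eta\rho_t$. Let $V=\{x_t:t\text{ fresh}\}$.

By this definition and (P1), distinct fresh items satisfy $d(x_s,x_t)>\eta\max(\rho_s,\rho_t)$. Using (P2) and Lemma 7 for each value of $w_t$, we get
$$|V|\le32mL .$$
By induction on the scale, every item $t$ has a point $v_t\in V$ with $d(x_t,v_t)\le2\eta\rho_t$.

**Step 2: there are at most $64mL$ crowded items.** Call an item $t$ *crowded* if some $b_t\in V$ satisfies
$$5\eta\rho_t<d(x_t,b_t)\le25\rho_t .$$
Call a set *$r$-separated* if its pairwise distances exceed $r$. Let $\pi(r)$ be the largest size of an $r$-separated subset of $V$.

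Fix a scale $\rho$ and a $100\rho$-separated set $U\subseteq V$ of size $\pi(100\rho)$. By (P1), the points $v_t$ of the items of scale $\rho$ are more than $2\eta\rho$ apart. There are two kinds of crowded items of scale $\rho$.

- *Items with $d(v_t,U)>\eta\rho$.* Adding all their points $v_t$ to $U$ gives an $\eta\rho$-separated set.
- *Items with $d(v_t,u_t)\le\eta\rho$ for some $u_t\in U$.* These points $u_t$ are distinct, and $2\eta\rho<d(b_t,u_t)<26\rho$. Since $U$ is $100\rho$-separated, the points $b_t$ are distinct, and adding all of them to $U$ gives an $\eta\rho$-separated set.

So each kind has at most $\pi(\eta\rho)-\pi(100\rho)$ items. The function $\pi$ is nonincreasing, and the intervals $[\eta\rho,100\rho]$ of different scales are disjoint. Summing over scales gives at most $2|V|\le64mL$ crowded items.

The remaining items are isolated in the following sense.

> **(Iso)** Let $t$ be uncrowded, and let $s\ne t$ be an item with $\rho_s\le\rho_t$ and $d(x_s,x_t)\le24\rho_t$. Then $d(x_s,x_t)\le7\eta\rho_t$ and $\rho_s<10^{-4}\rho_t$.

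Indeed, $d(x_t,v_s)\le25\rho_t$ forces $d(x_t,v_s)\le5\eta\rho_t$. This gives the first assertion, and (P1) then gives the second.

**Step 3: there are at most $32mL$ growing items.** Let $\ell(y,r)$ be the largest power of two $w\ge1$ for which $(y,r)$ is strongly $w$-certified, or 0 if there is none. By definition,
$$r'\ge r+d(y,y')\quad\Longrightarrow\quad\ell(y',r')\ge\ell(y,r).\tag{2}$$
By (P2), every item satisfies
$$1\le\ell(x_t,\theta\rho_t)\le\ell(x_t,4\rho_t)\le n .$$
Call an uncrowded item *growing* if the middle inequality is strict, and *stable* otherwise.

Let $s\ne t$ be growing items with $\rho_s\le\rho_t$ and $\ell(x_s,4\rho_s)=\ell(x_t,4\rho_t)=w$. If $d(x_s,x_t)\le24\rho_t$, then (Iso) gives $4\rho_s+d(x_s,x_t)\le\theta\rho_t$. By (2), $w\le\ell(x_t,\theta\rho_t)<w$, a contradiction.

So for each $w$, Lemma 7 applies to the pairs $(x_t,4\rho_t)$. There are thus at most $32mL$ growing items.

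**Step 4: there are at most $128mL$ stable items.** Fix $w$, and consider only the stable items with $\ell(x_t,4\rho_t)=w$. We show that there are at most $128m$ of them, by building an OC-sequence from their points $p_t$.

For each scale $\rho$ that occurs among them, let $Y_\rho$ be the longest prefix that has a $(j,\theta\rho,8w)$-cover with $j\ge2$. These prefixes are nondecreasing in $\rho$. For an item $t$ of scale $\rho$, put
$$I_t=Y_\rho\cap B(x_t,\theta\rho),\qquad O_t=Y_\rho\cap B(x_t,4\rho).$$
Then
$$w\le|I_t|\le|O_t|<2w .$$
The first inequality holds because $Y_\rho$ contains the prefix that strongly certifies $(x_t,\theta\rho)$. The last holds because otherwise $Y_\rho$ would show that $\ell(x_t,4\rho)\ge2w$.

Take such a cover of $Y_\rho$. A part that meets $I_t$, for an item $t$ of scale $\rho$, lies inside $O_t$ and so has fewer than $2w$ points. Move each such part into the exceptional set, increasing $j$ by one each time. The result is a $(j_\rho,\theta\rho,8w)$-cover with $j_\rho\ge2$. Its exceptional set $E_\rho$ contains $I_t$ for every item $t$ of scale $\rho$.

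Form $P\subseteq X$ by sampling each point independently with probability $q=1/(48w)$. Call an item $t$ of scale $\rho$ *successful* if:

1. $P\cap O_t$ consists of a single point $z_t$, and $z_t\in I_t$;
2. $|P\cap(E_\rho\setminus O_t)|<\lfloor j_\rho/2\rfloor$.

These two events are independent. The first has probability at least $wq(1-q)^{2w}\ge\frac1{48}\cdot\frac{23}{24}$. The count in the second has mean at most $j_\rho/6$, and $\lfloor j_\rho/2\rfloor\ge j_\rho/3$, so the second has probability at least $1/2$. Hence each item is successful with probability at least $1/128$.

It remains to show that the points $p_t$ of the successful items, in nondecreasing order of scale, form an OC-sequence. Fix a successful item $t$ of scale $\rho$. Put $h=\lfloor j_\rho/2\rfloor$, so that $|P\cap E_\rho|\le h$. There are two kinds of predecessors $s$.

- *Predecessors of scale $\rho$.* By (Iso), the points $x_s$ of these items and $x_t$ are pairwise more than $24\rho$ apart. So their points $z_s$ are distinct elements of $(P\cap E_\rho)\setminus\{z_t\}$, and there are at most $h-1$ of them. Also $d(p_s,p_t)>20\rho$.

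- *Predecessors of smaller scale.* Here $d(p_s,z_s)\le3\rho_s\le\theta\rho$ and $z_s\in P\cap Y_\rho$. The set $P\cap Y_\rho$ is covered by $k-j_\rho$ parts and at most $h$ singletons. So these points $p_s$ are covered by $k-j_\rho+h$ sets of diameter at most $3\theta\rho$. Moreover, each point of $P\cap Y_\rho$ either equals $z_t$ or lies outside $B(x_t,4\rho)$. By (P3), it is at distance at least $(1-\theta)\rho$ from $p_t$. Hence $d(p_s,p_t)\ge(1-2\theta)\rho$.

Altogether, the predecessors of $p_t$ are covered by $k-j_\rho+2h-1\le k-1$ sets of diameter at most $3\theta\rho=0.24\rho$. Their distance from $p_t$ is at least $0.84\rho$, so the OC condition holds.

There are therefore never more than $m$ successful items. Taking expectations gives at most $128m$ items for this $w$.

**Proof of Theorem 1.** Every item is crowded, growing or stable, so each class has at most $(64+32+128)mL=224mL$ items. The total number of centers is at most
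$$1+32mL+14\cdot224\,mL\le3200\,m\log(2n).$$
Lemma 6 bounds the cost. ∎

## 5. Approximation factor $2+\varepsilon$

### Greedy lists

A *greedy list* $Q$ starts empty. When a point $x$ is *offered* to it, $x$ is appended and taken as a center if $Q$ is empty or $d(x,Q)>2\hat\Delta(Q)$. Here $\hat\Delta(Q)$ is an estimate satisfying
$$\mathrm{diam}_{k-1}(Q)\le\hat\Delta(Q)\le2\,\mathrm{diam}_{k-1}(Q),$$
which farthest-first traversal provides [Gon85]. That traversal was also used for no-substitution clustering in [Mos21].

A greedy list is an OC-sequence, so it has at most $m$ points. It also has the following property.

> **(G)** Suppose $Y$ has a $(j,r,w)$-cover with exceptional set $E$. Suppose all points offered before $x$ lie in $Y$, and fewer than $j$ of them lie in $E$. Then, after $x$ is offered, $d(x,Q)\le4r$.

Indeed, before the offer, $Q$ is covered by $k-j$ parts and at most $j-1$ singletons. So $\mathrm{diam}_{k-1}(Q)\le r$, and $x$ is either appended or already within $4r$ of $Q$.

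### Served clusters

Put $\gamma=\varepsilon/8$ and $a=\lceil64/\gamma^2\rceil$. Fix a time $T$ and an optimal clustering of $X_T$. Its cost is $F=\mathrm{OPT}_k(X_T)$, and each center $c_i$ is the mean of $C_i$. Order the clusters by size and take $R_i,E_i$ from Lemma 5. Below we consider only nonempty clusters.

Let $\sigma_i^2$ be the average of $\|x-c_i\|^2$ over $C_i$, and let
$$G_i=\{x\in C_i:\|x-c_i\|^2\le(1+\gamma)\sigma_i^2\}.$$
By Markov's inequality, $|G_i|\ge\gamma n_i/2$.

Call $C_i$ *served* if, at time $T$, some greedy list contains a point within $4R_i$ of a point of $G_i$. The identity $\mathrm{cost}(C_i,\{s\})=n_i\sigma_i^2+n_i\|s-c_i\|^2$ and Minkowski's inequality give
$$
\begin{aligned}
\sum_{i\text{ served}}\mathrm{cost}(C_i,S_T)
&\le F+\sum_in_i\big(\sqrt{1+\gamma}\,\sigma_i+4R_i\big)^2\\
&\le F+\big(\sqrt{1+\gamma}+8/\sqrt a\big)^2F\\
&\le F+(1+\tfrac32\gamma)^2F\;\le\;(2+\varepsilon/2)F .
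\end{aligned}\tag{3}
$$

### Proof of Theorem 2

For $0<\xi\le1/2$, let
$$M=\lceil32(a+1)\gamma^{-1}\ln(1/\xi)\rceil=O(\varepsilon^{-3}\log(1/\xi)).$$
Maintain greedy lists $Q_{w,l}$ for $w\in\{1,2,4,\dots\}$ and $1\le l\le M$, creating each when it is first needed. For each arriving point and each $l$, draw an independent uniform $u\in(0,1]$. Offer the point to every $Q_{w,l}$ with $w\le1/u$.

Each list $Q_{w,l}$ thus sees each point independently with probability $1/w$. The expected total size of the lists is at most
$$M\sum_w\min(m,n/w)\le3Mm\log(2n/m).\tag{4}$$

Fix $i$ and $l$, and choose the power of two $w$ with $2(a+1)n_i\le w<4(a+1)n_i$. Consider two independent events for the list $Q_{w,l}$.

- Exactly one point of $G_i$ is offered. This has probability at least $\frac{|G_i|}w\left(1-\frac{n_i}w\right)\ge\frac\gamma{16(a+1)}$.
- Fewer than $i$ points of $E_i\setminus G_i$ are offered. The expected number is at most $i/2$, so this has probability at least $1/2$.

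If both occur, then $C_i$ is served, by (G). The $M$ values of $l$ are independent, so $C_i$ is unserved with probability at most $\xi$.

*The variant.* Use only the lists, with $\xi=\beta/k$. With probability at least $1-\beta$, all clusters are served. Then (3) and (4) give the claimed bounds.

*The main algorithm.* Use the lists with $\xi=\varepsilon\beta/(2C_0)$. In parallel run Algorithm D, which sees only its own centers $S^D_t$. Take every point chosen by either procedure.

The set $S^D_T$ is deterministic, so
$$\mathbb E\sum_{i\text{ unserved}}\mathrm{cost}(C_i,S_T)\le\xi\sum_i\mathrm{cost}(C_i,S^D_T)\le\xi C_0F=\beta\cdot\frac{\varepsilon F}2 .$$
By Markov's inequality, with probability at least $1-\beta$ the unserved clusters cost at most $\varepsilon F/2$ in total. Adding (3) gives cost at most $(2+\varepsilon)F$. Theorem 1 and (4) bound the number of centers. ∎

### Proof of Theorem 4

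Let $K=\lceil2(a+1)\gamma^{-1}\ln(20k)\rceil$. Maintain $60K$ greedy lists, and offer each point to one of them, chosen independently and uniformly. At most $60Km=O(\varepsilon^{-3}m\log k)$ centers are taken.

Take $T=n$ and fix $i$. Let $x$ be the first point of $G_i$ to arrive. We have $G_i\subseteq E_i$ and $|G_i|/|E_i|\ge\gamma/(2(a+1)i)$. Since the order is random, the probability that at least $iK$ points of $E_i$ precede $x$ is at most
$$(1-|G_i|/|E_i|)^{iK}\le\frac1{20k}.$$
Now condition on an order in which fewer than $iK$ do. The probability that at least $i$ of them go to the same list as $x$ is at most
$$\binom{iK}{i}(60K)^{-i}\le(e/60)^i\le21^{-i}.$$
If neither event occurs, $C_i$ is served, by (G). So all clusters are served with probability at least $1-\frac1{20}-\sum_{i\ge1}21^{-i}=0.9$, and (3) applies. ∎

## 6. Proof of Theorem 3

**(a)** Moshkovitz [Mos21] used groups of geometrically growing size to prove an $\Omega(\log n)$ bound for $k=1$. We repeat this device at many scales, with $k-1$ groups at a time, while keeping $\mathrm{OC}_k$ small.

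Let $b=\lceil2\alpha\rceil+2\ge4$ and $A=\lfloor m/k\rfloor-1\ge m/(3k)$. Let $h\ge1$ be the largest integer with $1+b+\dots+b^{h-1}\le n/m$. Put $\lambda_s=(2nb)^{s/2}$.

The stream consists of rounds $s=1,\dots,A$. Each round consists of batches $g=0,\dots,h-1$, and batch $g$ consists of $k-1$ groups of $b^g$ points each. There are at most $A(k-1)n/m\le n$ points in total.

A point of round $s$ has the form $\lambda_se+e'$. Here $e$ is a unit vector assigned to its group, $e'$ is a unit vector assigned to the point itself, and all these vectors are mutually orthogonal.

*The measure is at most $m$.* Consider any OC-sequence.

If a point has a predecessor in its own group, it is at distance $\sqrt2$ from that predecessor. This is the minimum distance in the dataset, so its predecessors must have $\mathrm{diam}_{k-1}=0$. Such a point is therefore among the first $k$ terms.

The other points come from distinct groups. Points from distinct groups of one round are equidistant. A $(k+1)$-st such point would violate the OC condition, since two of the previous $k$ share a part. So each round contributes at most $k$ of them, and $\mathrm{OC}_k\le k+kA\le m$.

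*Each batch forces $\Omega(k)$ centers.* Consider the prefix that ends with batch $g$ of round $s$. Place centers at the origin and at the $k-1$ vectors $\lambda_se$ of this batch. Since $n+n\lambda_{s-1}^2\le\lambda_s^2/b$, their cost is at most
$$n+n\lambda_{s-1}^2+(k-1)\lambda_s^2\,\frac{b^g-1}{b-1}\;\le\;\frac{(k-1)b^g\lambda_s^2}{b-1}\;\le\;\frac{(k-1)b^g\lambda_s^2}{2\alpha}.$$
A group of this batch from which no point is taken costs the algorithm at least $b^g\lambda_s^2$. The prefix is itself a valid input. So, with probability at least $0.9$, the algorithm takes at least $(k-1)/2$ points of the batch.

The expected number of centers is thus at least $0.45(k-1)Ah$. We have $(k-1)A\ge m/6$. Maximality of $h$ gives $2n/m<4b^h\le b^{2h}$, so $h\ge\frac12\log_b(2n/m)$. The bound follows because $0.45/12>1/27$.

**(b)** This is the standard simplex example. For $n$ orthonormal vectors, $\mathrm{OC}_k=k$ and $\mathrm{OPT}_k\le n$. Any $s\ge1$ of them, used as centers, have cost $2(n-s)$. This is at most $\alpha n$ only if $s\ge(1-\alpha/2)n$. ∎

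## References

- **[BIMD23]** R. Bhattacharjee, J. Imola, M. Moshkovitz, S. Dasgupta. Online $k$-means clustering on arbitrary data streams. ALT 2023, PMLR 201:204–236. arXiv:2102.09101.
- **[BM21]** R. Bhattacharjee, M. Moshkovitz. No-substitution $k$-means clustering with adversarial order. ALT 2021, PMLR 132:345–366. arXiv:2012.14512.
- **[BR20]** A. Bhaskara, A. K. Ruwanpathirana. Robust algorithms for online $k$-means clustering. ALT 2020.
- **[CKMN01]** M. Charikar, S. Khuller, D. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.
- **[Fot08]** D. Fotakis. On the competitive ratio for online facility location. Algorithmica 50, 2008.
- **[Gon85]** T. Gonzalez. Clustering to minimize the maximum intercluster distance. Theoretical Computer Science 38:293–306, 1985.
- **[HMS21]** T. Hess, M. Moshkovitz, S. Sabato. A constant approximation algorithm for sequential random-order no-substitution $k$-median clustering. NeurIPS 2021. arXiv:2102.04050.
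- **[LSS16]** E. Liberty, R. Sriharsha, M. Sviridenko. An algorithm for online $k$-means clustering. ALENEX 2016. arXiv:1412.5721.
- **[Mos21]** M. Moshkovitz. Unexpected effects of online no-substitution $k$-means clustering. ALT 2021, PMLR 132:892–930. arXiv:1908.06818.
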